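# Resolving power of the transition form factor γ\*γ\*→η′: closed evolution and model-independent limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what a double-tag measurement of η′ production can reveal about the meson distribution amplitudes (DAs) when their Gegenbauer series is not truncated. At leading order, the form factor obeys a closed evolution equation within any range of the ratio of photon virtualities. The gluon and singlet DAs follow from its scale dependence by explicit formulas. The number of DA parameters measurable at precision $\varepsilon$ grows as $3\ln(1/\varepsilon)/\ln(1/q)$, where the elliptic nome $q$ depends only on the largest ratio of virtualities. We show that no choice of binning and no order of perturbation theory improves on this law. We also obtain the asymptotically optimal error of each Gegenbauer moment of the observable quark DA, with its exact constant.

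## 1 Introduction

The BaBar collaboration has measured the reaction
$$e^+e^-\to e^+e^-\eta' \tag{1}$$
with both leptons tagged, for photon virtualities $2<Q_{1,2}^2<60$ GeV² [1]. In this region the form factor $F(Q_1^2,Q_2^2)$ factorizes without any model for a soft photon. Ji and Vladimirov [2] found the data compatible with the next-to-leading order (NLO) prediction supplemented by power corrections. They then estimated the reach of future measurements from pseudo-data, using three Gegenbauer moments and two binnings. The quark and gluon moments came out strongly correlated. With the original bins, even ten times smaller statistical errors did not fix them.

The response of the form factor to a given moment is well understood. The $n$-th moment first enters at the $n$-th power of $Q_1^2-Q_2^2$ [3,4], for gluons as well as quarks [3,5]. The pion coefficient function is now known at NNLO [6,7], and Ref. [6] relates the curvature at $Q_1^2=Q_2^2$ to the second moment at that order. The η′ form factor is known at NNLO for one real photon [8]. To our knowledge the converse question has not been answered: what do the data determine if all moments are left free?

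We answer it at leading twist with three results.

1. At leading order (LO), the form factor in a limited range of $Q_1^2/Q_2^2$ determines its own evolution and the octet, singlet and gluon DAs (Sect. 3). This gives a test of factorization and a measurement of the gluon component that need no DA model.
2. The number of measurable parameters obeys the law (19). It is an upper bound at every order in $\alpha_s$ and is attained at LO.
3. The error (21) on individual moments can be reached at every order and is optimal at LO.

Several ideas are borrowed. Evolving observables instead of parton densities is familiar from inclusive scattering [9]. The Legendre functions that appear below also describe generalized parton distributions in the outer region [10]. Elliptic decay rates are known for the truncated Hilbert transform [11], which corresponds to a single DA at tree level without evolution. The statistical argument for (21) adapts Ref. [12].

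## 2 Theory input

**Kinematics.** We use
$$Q^2=\frac{Q_1^2+Q_2^2}{2},\qquad \omega=\frac{Q_1^2-Q_2^2}{Q_1^2+Q_2^2},\qquad f(\omega,Q)=\frac{Q^2}{2}F .$$
The function $f$ is even in $\omega$. An experiment that reaches $Q_1^2/Q_2^2=r$ covers the *window* $0\le\omega\le k$, with $k=(r-1)/(r+1)<1$.

**Distribution amplitudes.** Let $\phi^{8},\phi^{1},\phi^{g}$ be the octet, singlet and gluon DAs, and $C^8,C^1$ the charge-weighted decay constants of Ref. [2]. With $\xi=2x-1$, the gluon DA is normalized as in Refs. [5,13]:
$$\phi^g=30x^2(1-x)^2\sum_n a_n^gC^{5/2}_{n-1}(\xi).$$
We work with three even functions of $\xi$,
$$\Phi=\tfrac12(C^8\phi^8+C^1\phi^1),\qquad \Phi_1=\tfrac12C^1\phi^1,\qquad \Psi=-C_FC^1\frac{d\phi^g}{d\xi}. \tag{2}$$
All three can be expanded in $\frac34(1-\xi^2)C_n^{3/2}(\xi)$ with even $n$. Their coefficients are
$$f_n=C^8a_n^8+C^1a_n^1,\qquad s_n=C^1a_n^1,\qquad g_n=\tfrac56C_F\,n(n+3)\,C^1a_n^g .$$
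The only assumption on their shape is that the norm $\|\Phi\|^2=\int d\xi\,\Phi^2/(1-\xi^2)$ is finite for each. The squared norm of the triple is the sum of the three.

We denote by $S$, $\Sigma$, $G$ the Stieltjes transforms of $\Phi$, $\Phi_1$, $\Psi$. For example,
$$S(\omega)=\int_{-1}^1\frac{d\xi\,\Phi(\xi)}{1-\omega\xi}=\sum_n f_nW_n(\omega),\qquad W_n=\frac34\int_{-1}^1d\xi\,\frac{(1-\xi^2)C_n^{3/2}(\xi)}{1-\omega\xi}. \tag{3}$$
Orthogonality gives $W_n=d_n\omega^n+\dots$, with $d_0=1$, $d_2=12/35$, $d_4=8/77$. It also bounds $W_n$ by $|\omega|^n/(1-|\omega|)$ times a power of $n$, so the series can be differentiated termwise. At LO and $\mu=Q$ one has $f=S$.

**Evolution.** We keep $n_f=3$ fixed and define $d\tau=(\alpha_s/2\pi)\,d\ln\mu^2$. The LO evolution equations [5,13] take the form
$$\begin{aligned}\partial_\tau f_n&=P_{qq}f_n+Ag_n,\qquad \partial_\tau s_n=P_{qq}s_n+Ag_n,\\ \partial_\tau g_n&=C_Fn_f(1-2A)s_n+P_{gg}g_n,\end{aligned} \tag{4}$$
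where
$$P_{qq}=C_F\left(\tfrac32+A-2B\right),\qquad P_{gg}=C_A(4A-2B)+\tfrac12\beta_0, \tag{5}$$
$$A=\frac1{(n+1)(n+2)},\qquad B=\sum_{j=1}^{n+1}\frac1j,\qquad \beta_0=11-\tfrac23n_f .$$

**Higher orders.** Combining the hard kernel with the evolution from a reference scale $\mu_0\le Q$, we write
$$f(\omega,Q)=\int_{-1}^1d\xi\,\big[\mathcal T\,\Phi+\mathcal T_1\Phi_1+\mathcal T_g\Psi\big](\xi,\mu_0). \tag{6}$$
Beyond LO we need only the following property. It holds at any finite order, with the evolution logarithms resummed.

> **(P)** For $|\omega|\le k$, the functions $\mathcal T_i$ are analytic in $\xi$ in the plane $D_k$ cut along real $|\xi|\ge1/k$. For $\xi\in[-1,1]$, they are analytic in $\omega$ in the plane $\Omega$ cut along real $|\omega|\ge1$. In both cases they are uniformly bounded on compact sets, for $Q$ in a finite range.

For fixed-order kernels this is the usual cut structure that underlies dispersion relations for two-photon processes [14]. Appendix B derives it and shows that evolution preserves it.

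## 3 Analysis of the scale dependence

**Closed equation.** The two functions of $n$ in (5) can be realized as integral operators in $\omega$:
$$(AX)(\omega)=\int_0^1dt\,\frac{1-t}{1-t^2\omega^2}\,X(t\omega), \tag{7}$$
$$(BX)(\omega)=\int_0^1dt\left[\frac{X(\omega)-X(t\omega)}{1-t}+\frac{X(t\omega)}{1-t^2\omega^2}\right]+\tfrac12\ln(1-\omega^2)\,X(\omega). \tag{8}$$
Appendix A shows that each $W_n$ is an eigenfunction of both, with the eigenvalues given below (5). Multiplying (4) by $W_n$ and summing, we find at LO
$$\begin{aligned}\partial_\tau f&=P_{qq}f+AG,\qquad \partial_\tau\Sigma=P_{qq}\Sigma+AG,\\ \partial_\tau G&=C_Fn_f(1-2A)\Sigma+P_{gg}G .\end{aligned} \tag{9}$$
As a check, the gluon term expands as
$$AG=C^1\left[\tfrac{20}{63}a_2^g\,\omega^2+\left(\tfrac{40}{189}a_2^g+\tfrac{32}{297}a_4^g\right)\omega^4+\dots\right],$$
which reproduces the gluonic logarithms in Eq. (13) of Ref. [5].

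Since $A$ and $B$ commute, $\Sigma$ and $G$ can be eliminated:
$$\Big[(\partial_\tau-P_{qq})(\partial_\tau-P_{gg})-C_Fn_fA(1-2A)\Big](\partial_\tau-P_{qq})\,f=0 . \tag{10}$$
The operators (7) and (8) involve only asymmetries smaller than $\omega$. Therefore *the form factor obeys a closed equation inside every window*. No extrapolation toward the real-photon point is required.

**Gluon and singlet DAs.** Equation (7) is equivalent to $(1-\omega^2)\,\partial_\omega^2(\omega^2AX)=X$. The first of Eqs. (9) then gives
$$\boxed{\;G=(1-\omega^2)\,\partial_\omega^2\Big[\omega^2\,(\partial_\tau-P_{qq})f\Big]\;} \tag{11}$$
This formula does not depend on the decomposition into octet and singlet, so it needs no mixing scheme.

The last of Eqs. (9), together with $(1-2A)W_0=0$, gives
$$\Sigma-s_0W_0=\frac1{C_Fn_f}\sum_{j=0}^\infty(2A)^j\,(\partial_\tau-P_{gg})\,G . \tag{12}$$
The series converges. Indeed, it acts on a function of order $\omega^2$, and in the norm $\sup|X/\omega^2|$ the operator $2A$ is bounded by
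$$2\int_0^1\frac{t^2\,dt}{1+t}=2\ln2-1<1 .$$

A Stieltjes transform is analytic and determines its density. Hence exact data on any rectangle in $(\omega,Q)$ determine all three DAs, except for the split of $f_0$ into $C^8+C^1$. The quark–gluon correlation seen in Ref. [2] is therefore not an exact degeneracy.

The inversion survives order by order in $\alpha_s$. The Taylor coefficient $c_n$ in $f=\sum c_n\omega^n$ involves only moments of order up to $n$ [3–5]. At LO, the map $(f_n,s_n,g_n)\mapsto(c_n,\partial_\tau c_n,\partial_\tau^2c_n)$ has determinant $-d_n^3C_Fn_fA^2(1-2A)$, which is nonzero for $n\ge2$. It can thus be inverted perturbatively and recursively in $n$, with $C^1$ as the only external input.

**Test of the theory.** There is also a test that needs no derivatives of the data. By the Rodrigues formula,
$$W_2=\tfrac38\,\omega^2\int_{-1}^1 d\xi\,\frac{(1-\xi^2)^3}{(1-\omega\xi)^3}>0\qquad(\omega\ne0).$$
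We can therefore define effective second moments
$$\hat f=\frac{f-f_0W_0}{W_2},\qquad \hat g=\frac{9}{100}\,\frac{G}{W_2}.$$
Here $f_0$ is the diagonal value of $f$, which does not evolve at LO, so $\hat f$ is directly measurable. For DAs truncated at $n=2$ these functions reduce to $f_2$ and $C^1a_2^g$.

Let $E=e^{25\tau/9}$ with $\tau\ge0$. For arbitrary DAs, LO evolution implies
$$\min\hat f(\cdot,0)+\frac{E-1}{3}\min\hat g\;\le\;E\,\hat f(\omega,\tau)\;\le\;\max\hat f(\cdot,0)+\frac{E-1}{3}\max\hat g . \tag{13}$$
The extrema are taken over $0\le\omega'\le\omega$ and, for $\hat g$, also over $0\le\tau'\le\tau$.

To prove this, insert $P_{qq}W_0=0$ and $P_{qq}W_2=-\frac{25}{9}W_2$ into (9):
$$\partial_\tau\hat f+\tfrac{25}9\hat f=\int_0^1dt\,p(t,\omega)\big[\hat f(t\omega)-\hat f(\omega)\big]+\frac{100}{9}\,\frac{A(W_2\hat g)}{W_2},$$
$$p(t,\omega)=C_F\,\frac{1+t^2-2t^2\omega^2}{(1-t)(1-t^2\omega^2)}\,\frac{W_2(t\omega)}{W_2(\omega)}\ge0 .$$
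The kernel of $A$ is positive and $AW_2=W_2/12$, so the last term is at most $\frac{25}{27}\max\hat g$.

Now consider $Y=E\hat f-\frac13(E-1)\max\hat g-\delta\,\tau$ with $\delta>0$, on the rectangle over which the extrema are taken. Suppose its maximum lies at a positive value of $\tau$. There $\partial_\tau Y\ge0$. But the integral is non-positive at a maximum, so the equation gives $\partial_\tau Y\le-\delta$. The maximum therefore lies at $\tau=0$, and $\delta\to0$ gives the upper bound. The lower bound follows by reversing the sign of the DAs.

For the pion $\hat g=0$, and (13) is a parameter-free band. For the η′, an excursion $\Delta$ outside that band implies $\max|\hat g|\ge3\Delta/(E-1)$. The factor 3 is optimal, since DAs truncated at $n=2$ saturate (13) as $\tau\to0$.

As an example, the window $k=0.6$ fits into the BaBar range for $5<Q^2<37.5$ GeV². There $\alpha_s$ falls from about 0.29 to 0.20, so $\tau\approx0.08$. The gluon moment then enters $\hat f$ with weight $(1-1/E)/3\approx0.07$. This small number accounts for the much larger gluon errors found in Ref. [2].

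## 4 Feasibility study

**Normal modes of a window.** Let $K,K'$ be the complete elliptic integrals of modulus $k$. We set
$$\Lambda=\frac{\pi K'}{K},\qquad q=e^{-\Lambda},\qquad \omega=k\,\mathrm{sn}\frac{K\theta}{\pi},\qquad \xi=\mathrm{sn}\frac{K\vartheta}{\pi}. \tag{14}$$
The window corresponds to $0\le\theta\le\pi$, and $0\le\xi\le1$ to $0\le\vartheta\le\pi$. Even functions analytic in $\Omega$ become even, $2\pi$-periodic functions analytic in the strip $|\mathrm{Im}\,\theta|<\Lambda$.

Jacobi's zeta function satisfies [15]
$$Z(u+v)=Z(u)+Z(v)-k^2\,\mathrm{sn}\,u\;\mathrm{sn}\,v\;\mathrm{sn}(u+v),\qquad Z\Big(\frac{K\theta}{\pi}\Big)=\frac\pi K\sum_{m\ge1}\frac{\sin m\theta}{\sinh m\Lambda}.$$
Evaluating $Z(v+u)+Z(v-u)-2Z(v)$ in both ways, with $u=K\theta/\pi$ and $v=K\vartheta/\pi$, gives
$$\frac{\omega^2\,\xi\,d\xi}{1-\omega^2\xi^2}=d\vartheta\sum_{m\ge1}\frac{\sin m\vartheta\,(1-\cos m\theta)}{\sinh m\Lambda}.$$
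Consequently, throughout the strip,
$$\xi\,\Phi=\sum_{m\ge1}b_m\sin m\vartheta\quad\Longrightarrow\quad S(\omega)-S(0)=\pi\sum_{m\ge1}b_m\,\frac{1-\cos m\theta}{\sinh m\Lambda}. \tag{15}$$
Parseval's identity gives $|b|^2\equiv\sum b_m^2\le\text{const}\cdot\|\Phi\|^2$.

The individual modes $\chi_m=\sin(m\vartheta)/\xi$, extended evenly, obey $|\chi_m|\le\text{const}\cdot m\sqrt{1-\xi^2}$. Thus $\|\chi_m\|=O(m)$. Their transforms vanish at $\omega=i\infty$, that is, at $\theta=i\Lambda$. This fixes the constant in (15):
$$\int_{-1}^1\frac{d\xi\,\chi_m(\xi)}{1-\omega\xi}=\pi\,\frac{\cosh m\Lambda-\cos m\theta}{\sinh m\Lambda}. \tag{16}$$

**Number of measurable parameters.** Consider a data region with $\omega\le k$ and $Q\ge\mu_0$ bounded. We assume that for every $k_1<k$ it contains a rectangle $0\le\omega\le k_1$, $Q_a\le Q\le Q_b$ with $Q_a<Q_b$. The BaBar range is such a region, with $k=29/31$. A variation of the DAs changes $\chi^2$ in proportion to
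$$\|\delta f\|^2=\int d\omega\,d\tau\;w\,(\delta f)^2, \tag{17}$$
where the statistical weight $w$ is bounded, and is bounded away from zero on these rectangles.

Let $\lambda_1\ge\lambda_2\ge\dots$ be the singular values of the linear map (6) from the three DAs to $f$. If the DAs have norm at most $M$ and the noise level is $\varepsilon$, the data constrain the directions with $\lambda_jM>\varepsilon$. We call their number $\mathcal N$. Binning is a projection and can only lower the $\lambda_j$.

Our main result is that *at every order in $\alpha_s$*
$$\limsup_{j\to\infty}\lambda_j^{1/j}\le q^{1/3}, \tag{18}$$
*and that at LO the limit exists and equals $q^{1/3}$.* Equivalently,
$$\boxed{\;\mathcal N\le\big[3+o(1)\big]\,\frac{\ln(M/\varepsilon)}{\ln(1/q)}\;}\qquad(\varepsilon\to0), \tag{19}$$
with equality at LO. For the pion the same proof applies with one DA, and the 3 is replaced by 1.

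*Upper bound.* Fix $0<\eta<\Lambda$. The image of the line $\mathrm{Im}\,\theta=\eta$ under $z=1/\omega$ is a closed curve that lies in $D_k$ and surrounds $[-1,1]$. By (P) and Cauchy's formula,
$$\int_{-1}^1d\xi\,\mathcal T(\xi)\,\Phi(\xi)=\oint\frac{dz}{2\pi i\,z}\,\mathcal T(z)\,S(1/z), \tag{20}$$
and likewise for the other two terms of (6).

Impose on each DA at $\mu_0$ the $N+1$ linear conditions that its integral and $b_1,\dots,b_N$ vanish. By (15), its transform on the contour is then at most $\text{const}\cdot(qe^\eta)^N$ times its norm. The functions $\mathcal T_i$ are bounded on the contour, uniformly over the data region. The min–max principle gives
$$\lambda_{3N+4}\le\text{const}\cdot(qe^\eta)^N,$$
and $\eta\to0$ proves (18).

*Lower bound at LO.* Since $q$ is continuous in $k$, it suffices to treat a rectangle of width $k$. We put $\tau=0$ at its lower edge. The symbol $\lesssim$ means an inequality up to a factor bounded by a power of $N$.

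Take each of the three DAs at $\tau=0$ to be a combination $\sum_{m\le N}b_m\chi_m$ with vanishing integral. This family has dimension $3N-3$, and $|b|$ now includes all three sets of coefficients. By (16) and the orthogonality of the cosines,
$$\sup_{[0,k]}\big(|S|+|\Sigma|+|G|\big)\gtrsim q^N|b| .$$

Next drop all Gegenbauer moments with $n>\nu N$, where $\nu$ is fixed by requiring $k^\nu<q^2$. The dropped part is orthogonal to polynomials of degree up to $\nu N$. Its transform is therefore $\lesssim k^{\nu N}|b|$, which does not affect the last inequality.

For the remaining moments the anomalous dimensions are $O(\ln N)$. Evolution over a finite interval, in either direction, then costs only a power of $N$. Hence the norm of the DAs at $\mu_0$ is $\lesssim|b|$, and so is any fixed derivative of $f$ on the rectangle.

The operators $A$ and $B$ map $C^{p+1}[0,k]$ boundedly into $C^p[0,k]$, and $s_0=0$. Equations (11) and (12) therefore bound all three transforms by $\|f\|_{C^p}$ for a fixed $p$. For any $\delta>0$ and sufficiently large $p'$, the Gagliardo–Nirenberg inequality gives
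$$q^N|b|\;\lesssim\;\|f\|_{C^p}\;\lesssim\;\|f\|^{1-\delta}\,\|f\|_{C^{p'}}^{\delta}\;\lesssim\;\|f\|^{1-\delta}\,|b|^\delta .$$
Thus $\|f\|\gtrsim q^{N/(1-\delta)}|b|$ on a space of dimension $3N-3$, so that $\lambda_{3N-3}\gtrsim q^{N/(1-\delta)}$. Letting $\delta\to0$ completes the proof.

The lower bound uses only finite Gegenbauer sums, so the law does not rely on unusual end-point behavior.

**Table 1.** The nome $q$ for several maximal ratios $r=Q_1^2/Q_2^2$. Asymptotically, one more parameter per DA costs a factor $q^{-2}$ in luminosity. The last column is the asymptotic ratio $W_{n+2}/W_n$ at $\omega=k$, where $\rho=(\sqrt r-1)/(\sqrt r+1)$.

| $r$ | $q$ | $q^{-2}$ | $\rho^2$ |
|---|---|---|---|
| 5 | 0.037 | 740 | 0.15 |
| 15 | 0.090 | 124 | 0.35 |
| 30 (BaBar) | 0.127 | 62 | 0.48 |
| 100 | 0.193 | 27 | 0.67 |

Table 1 shows that varying one moment at a time overstates the resolving power. In the BaBar range the signals of successive moments fall by a factor 0.48, but independent signals fall by a factor 0.127. At the asymptotic rate, the tenfold error reduction studied in Ref. [2] adds $\ln10/\Lambda\approx1.1$ parameters per DA.

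**Error bars of individual moments.** Low moments are determined much better than (19) might suggest. Consider data at one value of $Q$, with independent Gaussian errors such that the average of $f$ over a bin $d\omega$ has variance $\varepsilon^2/(w\,d\omega)$. We take $w$ continuous, with $w(0)=1$ and $w\ge\text{const}\cdot(k-\omega)$. By the error of an estimator we mean its largest root-mean-square error over all DAs of norm at most $M$.

*At every order in $\alpha_s$, the Taylor coefficient $c_n$ can be estimated with error*
$$\boxed{\;\delta c_n=\frac{1+o(1)}{n!}\sqrt{\frac{2}{\pi(2n+1)}}\;\varepsilon\,\kappa^{\,n+1/2},\qquad \kappa=\frac{\ln(M/\varepsilon)}{kK'}\;} \tag{21}$$
*as $\varepsilon\to0$. At LO no estimator does better.*

For the proof, define
$$D(\theta)=\frac2\pi\sum_{m=1}^Nm^n\cos m\theta,\qquad J=\int_0^\pi D^2\,d\theta\simeq\frac2\pi\,\frac{N^{2n+1}}{2n+1},$$
adding the constant $1/\pi$ to $D$ when $n=0$. Summation by parts gives $|D|\le\text{const}\cdot N^n/\theta$, so $D^2/J$ concentrates at $\theta=0$ as $N\to\infty$. We write $\theta'=d\theta/d\omega$ and $\theta'_0=\theta'(0)=\pi/(kK)$.

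*The estimator.* Let $y=f\cos^2(\theta/2)$, and estimate $\partial_\theta^ny(0)$ by
$$(-1)^{n/2}\int_0^\pi d\theta\;D(\theta)\cos^2(\theta/2)\,f_{\rm data}. \tag{22}$$
By (P), the Fourier coefficients of $y$ are bounded by $\text{const}\cdot Mq^{(1-\delta)m}$ for any $\delta>0$. With $N\simeq\ln(M/\varepsilon)/[(1-2\delta)\Lambda]$, the bias is therefore $o(\varepsilon)$. The variance is
$$\varepsilon^2\int_0^\pi d\theta\,D^2\,\frac{\theta'\cos^4(\theta/2)}{w}\simeq\varepsilon^2\,\theta'_0\,J,$$
because the fraction is bounded up to $\theta=\pi$ and continuous at $\theta=0$.

The coefficient $c_n$ equals $\theta_0'^{\,n}\,\partial_\theta^ny(0)/n!$ plus a fixed combination of lower derivatives. Their variances are smaller by powers of $N$. Hence
$$\delta c_n^2\simeq\frac{\varepsilon^2\,\theta_0'^{\,2n+1}J}{(n!)^2}.$$
Since $\theta'_0N\simeq\kappa/(1-2\delta)$, letting $\delta\to0$ gives (21).

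*Optimality at LO.* Now take $N\simeq(1-\delta)\ln(M/\varepsilon)/\Lambda$ and consider the one-parameter family
$$f=t\,D(\theta)\,\frac{\cosh\Lambda-\cos\theta}{\cosh\Lambda-1}.$$
This trigonometric polynomial vanishes at $\theta=i\Lambda$. By (16) it is the transform of an octet DA of norm $\lesssim|t|\,q^{-N}$. We truncate this DA and evolve it back to $\mu_0$ as above, which changes $f$ negligibly. The allowed range of $t$ then has length $\gtrsim Mq^N$.

The Fisher information for $t$ is $I\simeq J/(\varepsilon^2\theta'_0)$. The allowed range is thus $\gtrsim(M/\varepsilon)^\delta$ standard deviations long. By the van Trees inequality [16], every estimator of $t$ has worst-case mean square error at least $[1-o(1)]/I$. Along the family, $|c_n|\simeq|t|\,\theta_0'^{\,n}J/n!$. It follows that
$$\delta c_n^2\ge[1-o(1)]\,\frac{\varepsilon^2\,\theta_0'^{\,2n+1}J}{(n!)^2},$$
and $\delta\to0$ gives (21) again.

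At LO, $c_n=d_nf_n+$ lower moments, so $\delta f_n\simeq\delta c_n/d_n$. In particular,
$$\delta f_0\simeq0.80\,\varepsilon\,\kappa^{1/2},\qquad \delta f_2\simeq0.52\,\varepsilon\,\kappa^{5/2},\qquad \delta f_4\simeq0.11\,\varepsilon\,\kappa^{9/2}. \tag{23}$$
Leaving all higher moments free thus costs only a power of a logarithm. The estimate of $c_2$ also supplies the curvature that enters the NLO relation of Ref. [5] and, for the pion, the NNLO relation of Ref. [6].

## 5 Conclusion

We have determined how much information on the η′ DAs a double-tag measurement contains, without truncating the Gegenbauer series. Evolution closes within any window of photon asymmetries. At LO this gives the gluon DA by Eq. (11), the singlet DA by Eq. (12), and the model-independent test (13).

The number of measurable parameters grows logarithmically with the precision. Its rate is set by the nome of the window, and neither a longer range in $Q^2$ nor higher perturbative orders increase it. Each fixed moment of the observable quark DA can nevertheless be measured with an error only logarithmically larger than that of a truncated fit.

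These results have three limitations.

- The explicit equations of Sect. 3 and the optimality statements are LO results. The bound (18) and the performance of the estimator (22) hold at all orders.
- Equations (19) and (21) are asymptotic in the precision. They do not replace a fit to the five existing bins, which we have not repeated.
- Power corrections, which Ref. [2] found to be relevant, must be subtracted before (11)–(13) are applied. The bound (18) is unchanged by additional terms whose kernels obey (P), such as a meson-mass term proportional to $(1-\xi^2)/(1-\omega\xi)^2$.

## Appendix A: Evolution operators in the asymmetry

Acting on a test function $h$, the two standard one-loop light-ray kernels [17] are
$$A^Th(\zeta)=\int_0^1d\alpha\int_0^{1-\alpha}d\beta\;h\big((1-\alpha-\beta)\zeta+\alpha-\beta\big),$$
$$B^Th(\zeta)=h(\zeta)+\frac12\int_0^1d\alpha\,\frac{\bar\alpha}{\alpha}\Big[2h(\zeta)-h(\bar\alpha\zeta+\alpha)-h(\bar\alpha\zeta-\alpha)\Big], \tag{A.1}$$
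with $\bar\alpha=1-\alpha$. They are symmetric with weight $1-\zeta^2$. Their eigenfunctions are $C_n^{3/2}$, with the eigenvalues given below (5). It therefore suffices to show that on $h=1/(1-\omega\zeta)$ they coincide with the operators (7) and (8), which act on $\omega$.

Taking the argument of $h$ as the integration variable, we find
$$A^Th=\tfrac12(I_1+I_2),\qquad B^Th=h\Big[1+\frac\omega2(I_1-I_2)\Big],$$
where
$$I_1=\int_{-1}^\zeta d\xi\,\frac{1+\xi}{1+\zeta}\,h(\xi)=\frac{(1+\omega)L_+}{\omega^2}-\frac1\omega,$$
$$I_2=\int_\zeta^1d\xi\,\frac{1-\xi}{1-\zeta}\,h(\xi)=\frac1\omega-\frac{(1-\omega)L_-}{\omega^2},$$
$$L_+=\frac1{1+\zeta}\ln\frac{1+\omega}{1-\omega\zeta},\qquad L_-=\frac1{1-\zeta}\ln\frac{1-\omega\zeta}{1-\omega}.$$

The function $U=\omega^2A^Th=\frac12[(1+\omega)L_+-(1-\omega)L_-]$ satisfies
$$\partial_\omega U=\tfrac12(L_++L_-),\qquad \partial_\omega^2U=\frac{h}{1-\omega^2}.$$
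Both $U$ and $\partial_\omega U$ vanish at $\omega=0$. Integrating twice gives (7).

For the second operator, the identity $(1\pm\omega)h=1\pm\omega(1\pm\zeta)h$ gives
$$B^Th=\frac h{2\omega}\big[(1+\omega)L_++(1-\omega)L_-\big]=-h\ln(1-\omega\zeta)+\frac{\partial_\omega U}{\omega}+\frac h2\ln(1-\omega^2).$$
These are the three terms of (8), in the same order.

## Appendix B: Analyticity of the coefficient functions

Consider the affine maps
$$\xi\mapsto a\xi+b,\qquad a,b\ \text{real},\quad |a|+|b|\le1. \tag{B.1}$$
They form a compact set that is closed under composition, and they map $D_k$ into itself. Every compact subset of $D_k$ therefore lies in a compact invariant subset $X$, namely its orbit.

**Hard kernels.** The partons carry momenta $xp$ and $(1-x)p$, with $p^2=0$. The only nonzero invariants of the hard process are $-Q^2(1\pm\omega)$ and $-Q^2(1\pm\omega\xi)$. The second Symanzik polynomial of any diagram combines them with non-negative coefficients. Its dependence on $\xi$ and $\omega$ is thus contained in a factor $1+\omega(a\xi+b)$, with $(a,b)$ as in (B.1).

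For $|\omega|\le k$ and $\xi\in X$, this factor stays a finite distance from $(-\infty,0]$. It produces no singularity of the parametric integral, and the dimensionally regularized amplitude is analytic in $D_k$.

The gluon kernel is the amplitude divided by $1-\xi^2$. This creates no pole, because by the local operator expansion the coefficient of each power of $\omega$ is a polynomial in $\xi$. The kernel of $\Psi$ is a primitive of the gluon kernel, and $D_k$ is simply connected.

**Fixed-order evolution kernels.** At every order, a light-ray kernel acts on test functions as
$$h(\xi)\mapsto\int_0^1d\alpha\int_0^1d\beta\;v(\alpha,\beta)\,h\big((1-\alpha-\beta)\xi+\alpha-\beta\big),$$
where $v$ is a distribution [17,18]. The quark–gluon entries contain an additional derivative or primitive. The argument of $h$ is of the form (B.1). These operations are therefore continuous on functions analytic in $D_k$. The same holds for the collinear subtractions, which are built from them.

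**Resummation.** The transposed LO evolution matrix is the sum of two parts. One contains only constants and $A^T$, and is bounded in the norm $\sup_X|h|$. The other is diagonal, with entries $-2C_F(B^T-1)$ or $-2C_A(B^T-1)$.

With a cutoff $\alpha>\alpha_0$ in (A.1), each diagonal entry has the form $c(R-1)$, where $c>0$ and $R$ is an average over maps (B.1). For $\tau\ge0$ its exponential is again such an average, and has norm at most 1.

On polynomials of a fixed degree the problem is finite-dimensional. We may then remove the cutoff and apply the Trotter product formula. The full LO evolution thus increases $\sup_X|h|$ by at most a factor $e^{\text{const}\cdot\tau}$, independently of the degree. Runge's theorem extends this bound to all functions analytic in $D_k$.

Higher logarithmic orders insert finitely many fixed-order kernels between LO evolution operators. This proves the first half of (P).

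For the second half, let $\omega$ range over a compact subset of $\Omega$, and replace $D_k$ by a sufficiently thin ellipse with foci $\pm1$. The ellipse is invariant under (B.1), and $1+\omega(a\xi+b)$ again avoids $(-\infty,0]$. The same estimates then hold uniformly in $\omega$, which gives analyticity in $\omega$.
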